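\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\theoremstyle{definition}
\newtheorem{prob}{Problem}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\def\alp{{\alpha}}
\def\tet{{\theta}}
\def\lam{{\lambda}}
\def\eps{\varepsilon}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\def \bC {\mathbb C}
\def \bE {\mathbb E}
\def \bF {\mathbb F}
\def \bN {\mathbb N}
\def \bP {\mathbb P}
\def \bR {\mathbb R}
\def \bT {\mathbb T}
\def \bZ {\mathbb Z}

\def \cB {\mathcal B}
\def \cR {\mathcal R}
\def \cS {\mathcal S}

\begin{document}
\title[The majorant exponent]{The growth exponent in the Hardy--Littlewood majorant problem}
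\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B_p(N)$ be the largest $L^p$ majorant constant of a subset of $\{1,\ldots,N\}$. For sets with square-root Fourier decay, the Tomas--Stein argument bounds the majorant constant by $O(N^{(p-2)/(2p^2)})$. We prove that $B_p(N)$ exceeds this bound by a power of $N$ whenever $2 < p < 5/2$. The proof uses a transference principle which, for $2<p<4$, expresses the growth exponent of $B_p(N)$ as a supremum over finite subsets of lattices of arbitrary rank. We also determine the exponent to within a factor of two for every $p > 2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Majorants at exponents close to two}

Let $p \ge 2$. The \emph{majorant constant} $B_p(\Lambda)$ of a non-empty, finite set $\Lambda \subset \bZ$ is the least $B$ such that
\[
\Bigl\| \sum_{n \in \Lambda} a_n e(n\tet) \Bigr\|_{L^p(\bT)}
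\le B \Bigl\| \sum_{n \in \Lambda} e(n\tet) \Bigr\|_{L^p(\bT)}
\]
whenever $|a_n| \le 1$ for all $n$. Put
\[
B_p(N) = \max_{\Lambda \subseteq \{1,\ldots,N\}} B_p(\Lambda).
\]
Hardy and Littlewood \cite{HL1935} observed that $B_p(N) = 1$ if $p$ is an even integer, and that this fails for $p = 3$. Boas \cite{Boa1963} showed that it fails for every other $p$ as well, and Bachelis \cite{Bac1973} showed that $B_p(N)$ is then unbounded. Mockenhaupt \cite{Moc1996} found that the estimate $B_p(N) \ll_{p,\eps} N^\eps$ would imply the restriction and Kakeya conjectures. That estimate was refuted in \cite{GR2004} for $p=3$ and, independently, in \cite{MS2009} in general.

\begin{thm}[Green--Ruzsa, 2004 and Mockenhaupt--Schlag, 2009]
\label{thm1.1}
If $p > 2$ is not an even integer, then $B_p(N) \gg_p N^\eta$ for some $\eta = \eta(p) > 0$.
\end{thm}

These proofs take products of a fixed small example, and the resulting exponent is very small. In the other direction, one can interpolate between the second and fourth moments \cite[\S 3]{GR2004}.

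\begin{thm}[Green--Ruzsa, 2004]
\label{thm1.2}
If $2 < p < 4$, then
\[
B_p(N) \ll_p N^{(p-2)(4-p)/(2p^2)}.
\]
\end{thm}

Much more is known for random sets \cite{MS2009} and for various arithmetic sets \cite{KMT2016}. Our concern is the extremal question that these two theorems leave open.

\begin{prob}
\label{probA}
For each $p > 2$, find the power of $N$ at which $B_p(N)$ grows.
\end{prob}

To make $B_p(\Lambda)$ large, one wants the unweighted sum to be as small as possible. The natural candidates are therefore \emph{Salem sets}, meaning sets $\Lambda \subseteq \bZ/N\bZ$ whose non-trivial Fourier coefficients are $O(|\Lambda|^{1/2})$. For these, the Tomas--Stein argument gives
\begin{equation}
\label{eqn1.1}
B_p(\Lambda) \ll N^{(p-2)/(2p^2)},
\end{equation}
as we recall in Proposition \ref{prop3.1}. When $p = 3$, this is the bound that Theorem~\ref{thm1.2} supplies for all sets. Our main result is that, for smaller $p$, general sets do better by a power of $N$.

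\begin{thm}
\label{thm1.3}
Let $2 < p < 5/2$. Then there exists $\kappa = \kappa(p) > 0$ such that
\[
B_p(N) \gg_p N^{\frac{p-2}{2p^2} + \kappa}.
\]
\end{thm}

\noindent This range contains the critical restriction exponent $2n/(n-1)$ for every dimension $n \ge 6$. We complement the theorem with an upper bound that improves upon Theorem \ref{thm1.2} throughout the same range.

\begin{thm}
\label{thm1.4}
Let $2 < p \le 8/3$. Then
\[
B_p(N) \ll_p N^{\omega(p) \frac{p-2}{2p^2}}, \qquad \text{where } \omega(p) = \frac{p(4-p)}{7p - p^2 - 8}.
\]
\end{thm}

\noindent As $\omega(8/3) = 1$, the number $5/2$ in Theorem \ref{thm1.3} cannot be replaced by anything larger than $8/3$.

\subsection{The growth exponent in general}

The definition of $B_p(\Lambda)$ makes sense for a finite set $\Lambda$ in any discrete abelian group, with norms taken with respect to the Haar probability measure on the dual group. So does the quantity
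\[
K_p(\Lambda) = \frac{|\Lambda|^{p-1}}{\| \hat 1_\Lambda \|_p^p}.
\]
If $p > 2$ and $\Lambda \subset \bZ^D$ has at least two elements, then $|\hat 1_\Lambda| < |\Lambda|$ almost everywhere, so $K_p(\Lambda) > 1$ by Parseval's identity. The next theorem says that, in Problem \ref{probA}, the relevant measure of the size of an example is $K_p(\Lambda)$. Its diameter and its dimension play no role.

\begin{thm}
\label{thm1.5}
Let $2 < p < 4$. Then
\[
\lim_{N \to \infty} \frac{\log B_p(N)}{\log N} = \Bigl( 1 - \frac2p \Bigr) \sup_{\Lambda} \frac{\log B_p(\Lambda)}{\log K_p(\Lambda)},
\]
where the supremum is over all $D \in \bN$ and all finite $\Lambda \subset \bZ^D$ with $|\Lambda| \ge 2$.
\end{thm}

A part of the same machinery locates the exponent, for every $p$, to within a factor of two.

\begin{thm}
\label{thm1.6}
Let $p > 2$, and let $d$ be the distance from $p$ to the nearest even integer. Then
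\[
N^{\frac{d}{2p^2}} \ll_p B_p(N) \ll_p N^{\frac{d(2-d)}{2p^2}}.
\]
\end{thm}

\noindent The upper bound here is the interpolation argument of Theorem \ref{thm1.2}. The lower bound shows that the exponent in Theorem \ref{thm1.1} has order $d/p^2$, uniformly in $p$.

\begin{remark}
These results fall short of a complete solution of Problem~\ref{probA}. In particular, we do not know the exact exponent for any $p \in (2,5/2)$, and the value of $\kappa$ that our proof supplies is extremely small. What Theorem \ref{thm1.3} establishes is that the Tomas--Stein exponent is not the answer anywhere in this range.
\end{remark}

\subsection{Methods}

By Theorem \ref{thm1.5}, it suffices for Theorem \ref{thm1.3} to find a single set $\Lambda \subset \bZ^D$ with
\begin{equation}
\label{eqn1.2}
B_p(\Lambda)^{2p} > K_p(\Lambda).
\end{equation}
The argument has three ingredients.
\begin{enumerate}
\item A local gain. Consider the ternary quadratic forms of rank two over $\bF_q$, signed according to whether or not they split. These were recently used by H\`an \cite{Han} to show that the sparse triangle removal lemma is sharp. He computed the relevant Fourier coefficients, and restricted to forms of trace zero to obtain square-root decay. We take $q$ to be a fixed power of a prime $\ell$, and instead confine one off-diagonal entry to $\bF_\ell$. For the resulting set, the left-hand side of \eqref{eqn1.2} exceeds the right-hand side by a factor of at least $1 + c/\ell$, for some $c>0$.

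\item Many primes. Passing from a finite group to $\bZ^D$ costs a constant factor per coordinate, which is far more than the local gain. However, a product of our examples over distinct primes lies in a group of bounded rank, and $\sum 1/\ell$ diverges.

\item Transference. As in \cite{Bac1973, GR2004, MS2009}, we pass to a high Cartesian power, an idea that Bachelis attributes to Katznelson. We then compress this power in two random steps. The first is a projection to a cyclic group, and the second is a restriction to a generalised arithmetic progression.
\end{enumerate}

For Theorem \ref{thm1.4}, we bound the additive energy of a large spectrum from both sides. The lower bound comes from the duality argument of Tomas \cite{Tom1975} and Bourgain \cite{Bou1989}, which we combine with a second moment as in \cite[\S 3]{CCH}. The upper bound begins with an inequality of Guth and Maynard \cite{GM}.

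\subsection*{Organisation}

Section \ref{sec2} contains our examples over finite fields, and Section \ref{sec3} contains upper bounds in cyclic groups. We develop the transference lemmas in Section \ref{sec4}, and deduce Theorems \ref{thm1.3}--\ref{thm1.6} in Section~\ref{sec5}.

\subsection*{Notation}

Throughout, $\bT = \bR/\bZ$ and $e(x) = e^{2\pi i x}$. If $f$ is a finitely supported function on a discrete abelian group $G$, and $\gamma$ is a character of $G$, then
\[
\hat f(\gamma) = \sum_{x \in G} f(x) \gamma(x).
\]
The norm $\| \hat f \|_p$ always refers to the probability measure on the dual group, so that
\[
B_p(\Lambda) = \max_{|f| \le 1_\Lambda} \frac{\| \hat f \|_p}{\| \hat 1_\Lambda \|_p}.
\]
Taking tensor products of functions, we see that
\begin{equation}
\label{eqn1.3}
B_p(\Lambda \times \Lambda') \ge B_p(\Lambda) B_p(\Lambda'), \qquad
K_p(\Lambda \times \Lambda') = K_p(\Lambda) K_p(\Lambda').
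\end{equation}
Averages and expectations are denoted by $\bE$. The symbols $\ll$, $\gg$, $\asymp$, $O$ and $o$ have their usual meanings. Implied constants may always depend on $p$, and any further dependence is indicated.

\section{Exponential sums over finite fields}
\label{sec2}

\subsection{Ternary forms of rank two}

The following proposition is the source of the gain in Theorem \ref{thm1.3}. Put
\[
c_p = p + 1 - 2^{p-1}.
\]
This is a concave function of $p$ with $c_2 = 1$ and $c_3 = 0$, so it is positive for $2 < p < 3$.

\begin{prop}[Local gain]
\label{prop2.1}
Let $2 < p < 5/2$, and put
\[
a = \lceil 3/(5-2p) \rceil, \qquad D = 5a+1.
\]
Then, for every prime $\ell$ that is sufficiently large in terms of $p$, there exists $\Lambda \subset \bF_\ell^D$ such that
\[
B_p(\Lambda)^{2p} \ge \Bigl( 1 + \frac{c_p}{2\ell} \Bigr) K_p(\Lambda).
\]
\end{prop}

Let $\ell$ be an odd prime, let $q = \ell^a$, and write $\psi(x) = e(\Tr(x)/\ell)$, where $\Tr: \bF_q \to \bF_\ell$ is the field trace. Let $\cS$ be the additive group of symmetric $3 \times 3$ matrices over $\bF_q$, and let $\cS_j$ be the set of those of rank $j$. We identify $\xi \in \cS$ with the character $Q \mapsto \psi(\tr(Q\xi))$, and also with the quadratic form $v \mapsto v^T \xi v$.

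Define $\sigma: \cS \to \{0, \pm 1\}$ to be zero off $\cS_2$. For $Q \in \cS_2$, put $\sigma(Q) = 1$ if $Q$ is a product of two linear forms over $\bF_q$, and $\sigma(Q) = -1$ otherwise. We need the Fourier transforms of $\sigma$ and $1_{\cS_2}$, for which see also \cite[\S 4]{Han}.

\begin{lemma}
\label{lem2.2}
We have $|\cS_2| = q^5 - q^2$, as well as
\begin{alignat}{2}
\label{eqn2.1}
\hat \sigma(\xi) &= q^4 1_{\cS_0 \cup \cS_1}(\xi) - q &\qquad &(\xi \in \cS), \\
\label{eqn2.2}
\hat 1_{\cS_2}(\xi) &= q^3 1_{\det \xi = 0} - q^2 - q^2 \sigma(\xi) &&(\xi \ne 0).
\end{alignat}
\end{lemma}

\begin{proof}
A matrix of rank two is specified by its kernel together with a non-singular binary form, so $|\cS_2| = (q^2+q+1)(q^3-q^2)$.

A form of rank one or three has $q+1$ zeros in $\bP^2(\bF_q)$. A form of rank two has $2q+1$ zeros if it splits, and one zero if not. The number of zeros of $\xi$ is therefore
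\[
z(\xi) = q + 1 + q\sigma(\xi) + q^2 1_{\xi = 0}.
\]
Fix a representative $v$ of each point of $\bP^2(\bF_q)$. Every element of $\cS_1$ is uniquely of the shape $t v v^T$ with $t \ne 0$, so
\begin{equation}
\label{eqn2.3}
\hat 1_{\cS_1}(\xi) = q z(\xi) - (q^2+q+1) = q^2 \sigma(\xi) + q^3 1_{\xi = 0} - 1.
\end{equation}
Thus $1_{\cS_0 \cup \cS_1}$ has Fourier transform $q^2 \sigma + q^3 1_{\cS_0}$, and inversion gives \eqref{eqn2.1}.

Let $k(Q)$ count the points $v \in \bP^2(\bF_q)$ with $Qv = 0$, so that
\[
k = 1_{\cS_2} + (q+1) 1_{\cS_1} + (q^2+q+1) 1_{\cS_0}.
\]
The subgroup $\{ Q: Qv = 0 \}$ has order $q^3$, and its annihilator consists of the matrices $v u^T + u v^T$ with $u \in \bF_q^3$. Hence $\hat k(\xi) = q^3 m(\xi)$, where $m(\xi)$ is the number of linear factors of $\xi$, up to scalars. If $\xi \ne 0$ then $m(\xi) = 1_{\det \xi = 0} + \sigma(\xi)$, and so
\[
\hat 1_{\cS_2}(\xi) = q^3 (1_{\det \xi = 0} + \sigma(\xi)) - (q+1)(q^2 \sigma(\xi) - 1) - (q^2+q+1)
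\]
by \eqref{eqn2.3}. This simplifies to \eqref{eqn2.2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2.1}]
Put
\[
G = \{ Q \in \cS: Q_{12} \in \bF_\ell \} \cong \bF_\ell^D, \qquad \Lambda = \cS_2 \cap G.
\]
Let $J \in \cS$ have $J_{12} = J_{21} = 1$ and all other entries zero, and write
\[
W = \{ s \in \bF_q: \Tr(s) = 0 \}, \qquad \mu = 1/\ell, \qquad w = |W| = \mu q.
\]
The annihilator of $G$ is $WJ$. The Fourier transforms of $\sigma 1_G$ and $1_\Lambda$ are therefore $F/w$ and $V/w$, where
\[
F(\xi) = \sum_{s \in W} \hat \sigma(\xi + sJ), \qquad
V(\xi) = \sum_{s \in W} \hat 1_{\cS_2}(\xi + sJ).
\]
A uniformly random $\xi \in \cS$ restricts to a uniformly random character of $G$. Since $|\sigma 1_G| = 1_\Lambda$ and $|\Lambda| = V(0)/w$, it follows that
\begin{equation}
\label{eqn2.4}
\frac{B_p(\Lambda)^{2p}}{K_p(\Lambda)} \ge \frac{(\bE |F|^p)^2}{w \, V(0)^{p-1} \, \bE |V|^p}.
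\end{equation}
We estimate the three quantities on the right in turn. By Lemma~\ref{lem2.2},
\begin{equation}
\label{eqn2.5}
V(0) = q^5 + O(q^4).
\end{equation}

There are $(q-1)q^2$ matrices $\xi \in \cS_1$ with $\xi_{33} \ne 0$. Each is determined by its third row, so they lie in distinct cosets of $WJ$. On these cosets $F \ge q^4 - q^2$, by \eqref{eqn2.1}. Consequently
\begin{equation}
\label{eqn2.6}
\bE |F|^p \ge w q^{4p-3} (1 - O(1/q)).
\end{equation}

To estimate $\bE |V|^p$, let $Z(\xi)$ be the number of $s \in W$ such that $\det(\xi + sJ) = 0$. By \eqref{eqn2.2},
\begin{equation}
\label{eqn2.7}
V(\xi) = q^3 (Z(\xi) - \mu) + O(q^2 Z(\xi)) \qquad (\xi \notin WJ).
\end{equation}
We first condition on the event $\xi_{33} \ne 0$. Here
\[
\det(\xi + sJ) = \xi_{33} (xy - (z+s)^2),
\]
where
\[
x = \xi_{11} - \frac{\xi_{13}^2}{\xi_{33}}, \qquad
y = \xi_{22} - \frac{\xi_{23}^2}{\xi_{33}}, \qquad
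z = \xi_{12} - \frac{\xi_{13}\xi_{23}}{\xi_{33}}
\]
are independent and uniformly distributed in $\bF_q$. In particular $Z \le 2$. With probability $1/2 + O(1/q)$, the product $xy$ is a non-square, and there are no roots. With probability $1/2 + O(1/q)$ it is a non-zero square, and then the roots $-z \pm \sqrt{xy}$ form a uniformly random two-element subset of $\bF_q$. Therefore
\[
\bP(Z = 1) = \mu(1-\mu) + O(1/q), \qquad \bP(Z = 2) = \mu^2/2 + O(1/q).
\]
By \eqref{eqn2.7}, the contribution of these $\xi$ to $q^{-3p} \bE |V|^p$ is
\[
\mu (1-\mu)^{p+1} + \frac{\mu^2}2 (2-\mu)^p + O(\mu^p + q^{-1})
= \mu - c_p \mu^2 + O(\mu^p + q^{-1}).
\]

Now suppose $\xi_{33} = 0$, so that
\[
\det(\xi + sJ) = 2(\xi_{12} + s) \xi_{13} \xi_{23} - \xi_{11} \xi_{23}^2 - \xi_{22} \xi_{13}^2.
\]
If this is a non-zero polynomial in $s$, then $\xi \notin WJ$ and $Z \le 1$. Such $\xi$ contribute $O(q^{-1})$ to $q^{-3p} \bE |V|^p$. If it is the zero polynomial, then one of the pairs
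\[
(\xi_{13}, \xi_{23}), \qquad (\xi_{13}, \xi_{11}), \qquad (\xi_{23}, \xi_{22})
\]
vanishes, which leaves at most $3q^3$ matrices. Those outside $WJ$ satisfy $V(\xi) \ll q^4$, and contribute $O(q^{p-3})$. The $w$ matrices in $WJ$ satisfy $V(\xi) = V(0)$, and contribute $O(q^{2p-5})$.

Our choice of $a$ ensures that $q^{-1} \le q^{p-3} \le q^{2p-5} \le \mu^3$. Altogether,
\begin{equation}
\label{eqn2.8}
\bE |V|^p = \mu q^{3p} (1 - c_p \mu + O(\mu^{p-1})).
\end{equation}
We substitute \eqref{eqn2.5}, \eqref{eqn2.6} and \eqref{eqn2.8} into \eqref{eqn2.4}. As $w = \mu q$, this yields
\[
\frac{B_p(\Lambda)^{2p}}{K_p(\Lambda)} \ge 1 + c_p \mu - O(\mu^{p-1}).
\]
The proposition follows, since $p - 1 > 1$.
\end{proof}

\subsection{The cone over a moment curve}

Our second example serves for Theorem \ref{thm1.6}. When $k = 1$, it is essentially the cone studied by Mockenhaupt and Tao \cite{MT2004}.

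\begin{prop}
\label{prop2.3}
Let $k \in \bN$ and $2k < p < 2k+2$. Put $D = 2k+1$, and let $q > 2k$ be prime. Then there exist $\Lambda \subset \bF_q^D$ with $|\Lambda| \le q^2$, and a function $f$ with $|f| \le 1_\Lambda$, such that
\[
\| \hat 1_\Lambda \|_p^p \ll q^p + q^{2p - D}, \qquad
\| \hat f \|_p^p \gg q^{3p/2 - k}.
\]
\end{prop}

\begin{proof}
Let $\chi$ be the quadratic character of $\bF_q$. Take
\[
\Lambda = \{ (t, tu, \ldots, tu^{2k}) : t \in \bF_q^\times, \ u \in \bF_q \},
\]
and let $f$ be $\chi(t)$ at the displayed point. To $\xi = (\xi_0, \ldots, \xi_{2k})$ we associate the polynomial $P(u) = \sum_i \xi_i u^i$. Summing first over $t$, and using the evaluation of the Gauss sum, we obtain
\[
\hat 1_\Lambda(\xi) = q \cdot \# \{ u: P(u) = 0 \} - q, \qquad
|\hat f(\xi)| = q^{1/2} \Bigl| \sum_{u \in \bF_q} \chi(P(u)) \Bigr|.
\]
Thus $|\hat 1_\Lambda(\xi)| \le 2kq$ for $\xi \ne 0$, which gives the first estimate. There are $(q-1)q^k$ polynomials $P$ that are non-zero scalar multiples of the square of a monic polynomial of degree $k$. For each of these $|\hat f(\xi)| \ge q^{1/2}(q-k)$, which gives the second.
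\end{proof}

\section{Restriction estimates}
\label{sec3}

Here we collect our upper bounds, in the setting of a cyclic group. The second of them is \eqref{eqn1.1}.

\begin{prop}
\label{prop3.1}
Let $p > 2$, and let $\Lambda \subseteq \bZ/N\bZ$ be non-empty.
\begin{enumerate}[(i)]
\item If $k \in \bN$ and $2k \le p \le 2k+2$, then
\[
B_p(\Lambda) \le N^{(p-2k)(2k+2-p)/(2p^2)}.
\]
\item If $|\hat 1_\Lambda(\xi)| \le C |\Lambda|^{1/2}$ for all $\xi \ne 0$, then
\[
B_p(\Lambda) \ll_C N^{(p-2)/(2p^2)}.
\]
\item If $p \le 8/3$, then
\[
B_p(\Lambda) \ll N^{\omega(p)(p-2)/(2p^2)}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu$ be the positive multiple of $1_\Lambda$ for which $\sum_\xi |\hat \nu(\xi)|^p = 1$, and let $|f| \le \nu$. Our task is to bound $\sum_\xi |\hat f(\xi)|^p$. Note that $|\hat f| \le \hat \nu(0) \le 1$.

By orthogonality, each even moment of $\hat f$ is at most the corresponding moment of $\hat \nu$. In the setting of (i), we therefore have
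\[
\sum_\xi |\hat f(\xi)|^{2k} \le N^{1 - 2k/p}, \qquad \sum_\xi |\hat f(\xi)|^{2k+2} \le 1,
\]
and (i) follows from H\"older's inequality. In the same way,
\begin{equation}
\label{eqn3.1}
\sum_\xi |\hat f(\xi)|^2 \le N^{1-2/p}.
\end{equation}

For $0 < \lam < 1$, put
\[
\cR = \{ \xi: \lam < |\hat f(\xi)| \le 2\lam \}, \qquad R = |\cR|,
\]
and let $r(\zeta)$ count the pairs $(\xi, \xi') \in \cR^2$ with $\xi - \xi' = \zeta$. Choose unimodular $b_\xi$ with $b_\xi \hat f(\xi) = |\hat f(\xi)|$. By Cauchy--Schwarz,
\begin{equation}
\label{eqn3.2}
\lam^2 R^2 \le \hat \nu(0) \sum_x \nu(x) \Bigl| \sum_{\xi \in \cR} b_\xi e(x\xi/N) \Bigr|^2
\le \sum_\zeta r(\zeta) |\hat \nu(\zeta)|.
\end{equation}

Since $\| \hat 1_\Lambda \|_p \ge |\Lambda|^{1/2}$, the hypothesis of (ii) gives $|\hat \nu(\zeta)| \le C N^{-1/p}$ for $\zeta \ne 0$. Then \eqref{eqn3.2} shows that $R \le 2\lam^{-2}$ whenever $\lam^2 \ge 2C N^{-1/p}$. Dyadic values of $\lam$ in this range contribute $O(1)$ to the $p$th moment. By \eqref{eqn3.1}, the remaining frequencies contribute
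\[
\ll_C N^{-(p-2)/(2p)} N^{1-2/p} = N^{(p-2)/(2p)}.
\]
This proves (ii).

For (iii), assume that $R > 0$, and let $E = \sum_\zeta r(\zeta)^2$ be the additive energy of $\cR$. Two applications of H\"older's inequality to \eqref{eqn3.2} give
\[
\lam^2 R^2 \le \Bigl( \sum_\zeta r(\zeta)^{p/(p-1)} \Bigr)^{1-1/p} \le R^{2-4/p} E^{1/p},
\]
that is,
\begin{equation}
\label{eqn3.3}
E \ge \lam^{2p} R^4.
\end{equation}
Next, define
\[
g(h) = \sum_{\xi \in \cR} e(h\xi/N), \qquad
u(h) = N \sum_{x - y = h} \nu(x) \nu(y) = \sum_\xi |\hat \nu(\xi)|^2 e(-h\xi/N).
\]
As in \cite{GM}, we discard the condition $\xi_1 + \xi_2 - \xi_3 \in \cR$ from the definition of the energy, and expand:
\begin{align*}
\lam^2 E &\le \sum_{\xi_1, \xi_2, \xi_3 \in \cR} |\hat f(\xi_1 + \xi_2 - \xi_3)|^2 \\
&= \sum_{x,y} f(x) \overline{f(y)} g(x-y)^2 \overline{g(x-y)}
\le \bE_h \, u(h) |g(h)|^3.
\end{align*}
The Hausdorff--Young inequality, with exponent $p/2 \in (1,2)$, shows that $\bE \, u^{p/(p-2)} \le 1$. Moreover $\bE |g|^2 = R$ and $\bE |g|^4 = E$. As $2 \le 3p/2 \le 4$, H\"older's inequality now yields
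\[
\lam^2 E \le (\bE |g|^{3p/2})^{2/p} \le R^{4/p - 3/2} E^{3/2 - 2/p}.
\]
Thus $\lam^{4p} E^{4-p} \le R^{8-3p}$. Comparing this with \eqref{eqn3.3}, we find that
\[
R \le \lam^{-t}, \qquad \text{where } t = \frac{2p(6-p)}{8-p} > p.
\]
We also have $R \le \lam^{-2} N^{1-2/p}$, by \eqref{eqn3.1}. Summing over dyadic $\lam$,
\[
\sum_\xi |\hat f(\xi)|^p \ll \sum_\lam \min \{ \lam^{p-t}, \lam^{p-2} N^{1-2/p} \}
\ll N^{(1-2/p)(t-p)/(t-2)}.
\]
Since $(t-p)/(t-2) = \omega(p)/2$, this is (iii).
\end{proof}

\section{A transference principle for majorant constants}
\label{sec4}

We move between discrete and continuous norms using the Marcinkiewicz--Zygmund inequality \cite[Chapter X, \S 7]{Zyg1959}. This states that if $1 < p < \infty$ and $P(\tet) = \sum_{0 \le j < M} b_j e(j\tet)$, then
\begin{equation}
\label{eqn4.1}
\frac1M \sum_{0 \le i < M} |P(\phi + i/M)|^p \asymp \int_\bT |P(\tet)|^p \d \tet,
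\end{equation}
uniformly in $M \in \bN$, in $\phi \in \bT$ and in the coefficients.

\begin{lemma}
\label{lem4.1}
Let $p > 2$, and let $\cB = \{0, \ldots, n-1\}^D$.
\begin{enumerate}[(i)]
\item If $f$ is supported on $\cB$ and $M \ge n$, then the values of $\| \hat f \|_p$ computed in $\bZ^D$ and in $(\bZ/M\bZ)^D$ agree up to a factor that is bounded in terms of $p$ and $D$.
\item If $\Lambda \subseteq \cB$, then $B_p(\Lambda) \ll_D B_p(n^D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply \eqref{eqn4.1} in each variable. For (ii), note that base $n$ expansion is a bijection between $\cB$ and $\{0, \ldots, n^D - 1\}$. It is therefore enough to show that
\[
\int_\bT |\hat f(\tet, n\tet, \ldots, n^{D-1} \tet)|^p \d \tet \asymp_D \| \hat f \|_p^p
\]
for $f$ supported on $\cB$. Write $\tet = (i + \phi)/n$, with $0 \le i < n$ and $0 \le \phi < 1$. For $D \ge 2$, we apply \eqref{eqn4.1} to the sum over $i$, and see that the left-hand side is comparable to
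\[
\int_\bT \int_\bT |\hat f(\tet_1, \phi, n\phi, \ldots, n^{D-2} \phi)|^p \d \phi \d \tet_1.
\]
The claim follows by induction on $D$.
\end{proof}

The first compression step reduces the dimension to one.

\begin{lemma}[Projection]
\label{lem4.2}
Let $p > 2$, let $M$ be prime, and let $\Lambda \subseteq \bF_M^D$ have size $s \ge 1$. Let $|f| \le 1_\Lambda$, and suppose that
\[
\rho := \frac{\| \hat f \|_p^p}{\| \hat 1_\Lambda \|_p^p + s^p/M} \ge 2^{p+2}.
\]
Then there exist $\Gamma \subseteq \bF_M$ with $1 \le |\Gamma| \le s$, and a function $b$ with $|b| \le 1_\Gamma$, such that
\[
\frac{\| \hat b \|_p^p}{\| \hat 1_\Gamma \|_p^p + s^p/M} \gg \rho.
\]
The implied constant does not depend on $D$.
\end{lemma}

\begin{proof}
Let $\Delta = \| \hat 1_\Lambda \|_p^p + s^p/M$, and choose $\alp \in \bF_M^D$ uniformly at random. For $y \in \bF_M$, put
\[
m(y) = \sum_{\alp \cdot x = y} 1_\Lambda(x), \qquad g(y) = \sum_{\alp \cdot x = y} f(x).
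\]
Then $\hat m(\xi) = \hat 1_\Lambda(\xi \alp)$ and $\hat g(\xi) = \hat f(\xi \alp)$. As $\xi \alp$ is uniformly distributed when $\xi \ne 0$, we have
\[
\bE \| \hat m \|_p^p \le \Delta, \qquad \bE \| \hat g \|_p^p \ge \rho \Delta / 2.
\]
Let $\Gamma$ be the support of $m$, and let $b = g 1_{m = 1}$. If $h$ is either $m - 1_\Gamma$ or $g - b$, then $\sum_y |h(y)| \le s$ and $|h|^2 \le 2m(m-1)$. Two distinct points of $\Lambda$ have the same image with probability $1/M$, so Parseval's identity gives
\[
\bE \| \hat h \|_p^p \le 2 s^{p-2} \, \bE \sum_y m(y)(m(y) - 1) \le 2s^p/M \le 2\Delta.
\]
It follows that
\[
\bE (\| \hat 1_\Gamma \|_p^p + s^p/M) \ll \Delta, \qquad
\bE \| \hat b \|_p^p \ge 2^{-p} \rho \Delta - 2\Delta \ge 2^{-p-1} \rho \Delta.
\]
Some choice of $\alp$ therefore has the required property.
\end{proof}

The second step replaces $\bF_M$ by an interval whose length is governed by the ratio $M/s$ alone.

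\begin{lemma}[Slicing]
\label{lem4.3}
Let $2 < p < 4$, and let $M$ be prime. Let $\Gamma \subseteq \bF_M$ with $1 \le |\Gamma| \le s$, and let $|b| \le 1_\Gamma$. Suppose that $N = n^r$, where $n \ge 2$ and $r \ge 1$ are integers, and that
\[
2n^2 \le M \le s N^{1-2/p}.
\]
Then
\[
B_p(N)^p \gg_r \frac1{n (\log N)^p} \cdot \frac{\| \hat b \|_p^p}{\| \hat 1_\Gamma \|_p^p + s^p/M}.
\]
\end{lemma}

\begin{proof}
In this proof, implied constants may depend on $r$. For a function $g: \bF_M \to \bC$, write $c_g = \hat g / M$, so that
\[
g(y) = \sum_\xi c_g(\xi) e(-\xi y/M).
\]
Put
\[
\nu = \frac{M}s 1_\Gamma, \qquad f = \frac{M}s b, \qquad H^p = 1 + \sum_\xi |c_\nu(\xi)|^p.
\]
The last fraction in the lemma then equals $H^{-p} \sum_\xi |c_f(\xi)|^p$. We also have
\begin{equation}
\label{eqn4.2}
\| \nu \|_\infty \le N^{1-2/p}, \qquad \sum_\xi |c_\nu(\xi)|^2 \le N^{1-2/p}.
\end{equation}

Let $\cB = \{0, \ldots, n-1\}^r$, and choose $\alp \in \bF_M^r$ and $\beta \in \bF_M$ independently and uniformly at random. Define
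\[
Tg(\tet) = \frac1N \sum_{x \in \cB} g(\beta + \alp \cdot x) e(\tet \cdot x), \qquad
I_t(g) = N \, \bE \int_{\bT^r} |Tg(\tet)|^t \d \tet.
\]
For each $\alp$ and $\beta$, we apply Lemma \ref{lem4.1}(ii) to $\{ x \in \cB: \beta + \alp \cdot x \in \Gamma \}$. This shows that $I_p(f) \ll B_p(N)^p I_p(\nu)$. It therefore suffices to prove that
\begin{equation}
\label{eqn4.3}
I_p(f) \gg \sum_\xi |c_f(\xi)|^p, \qquad I_p(\nu) \ll n (\log N)^p H^p.
\end{equation}

For the first of these, let $\Psi = \hat 1_\cB / N$. By orthogonality in $\beta$,
\begin{align*}
\bE_\beta |Tf(\tet)|^p &\ge (\bE_\beta |Tf(\tet)|^2)^{p/2}
= \Bigl( \sum_\xi |c_f(\xi) \Psi(\tet - \xi\alp/M)|^2 \Bigr)^{p/2} \\
&\ge \sum_\xi |c_f(\xi) \Psi(\tet - \xi\alp/M)|^p.
\end{align*}
We have $|\Psi| \gg 1$ on a set of measure $\gg 1/N$, so integration gives the required bound.

For the second, we compute two even moments for a general function $g$. By Parseval's identity, $I_2(g) = \bE_y |g(y)|^2 = \sum_\xi |c_g(\xi)|^2$. Further,
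\[
I_4(g) = N^{-3} \sum_{x,u,v} \bE \, g(y) \, \overline{g(y + \alp \cdot u)} \, \overline{g(y + \alp \cdot v)} \, g(y + \alp \cdot u + \alp \cdot v).
\]
Here the sum is over $x,u,v \in \bZ^r$ with $x, x+u, x+v, x+u+v \in \cB$, and $y = \beta + \alp \cdot x$ is uniformly distributed and independent of $\alp$. We distinguish three kinds of terms.
\begin{enumerate}[(a)]
\item Suppose $u$ and $v$ are linearly independent over $\bR$. Their $2 \times 2$ minors are less than $2n^2 \le M$ in absolute value, so they remain independent modulo $M$. Then $y$, $\alp \cdot u$ and $\alp \cdot v$ are independent and uniform, and the expectation is $\sum_\xi |c_g(\xi)|^4$. There are at most $N^3$ such terms.
\item Suppose $u$ and $v$ are dependent but not both zero, say $u \ne 0$. By Cauchy--Schwarz, the expectation is at most
\[
\bE |g(y) g(y + \alp \cdot u)|^2 = I_2(g)^2
\]
in absolute value. Given $u$, there are $O(n)$ choices of $v$, so there are $O(nN^2)$ such terms.
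\item Each of the $N$ terms with $u = v = 0$ is at most $\| g \|_\infty^2 I_2(g)$.
\end{enumerate}
Hence
\[
I_4(g) \ll \Bigl( \| c_g \|_\infty^2 + \frac{n I_2(g)}N + \frac{\| g \|_\infty^2}{N^2} \Bigr) I_2(g).
\]
Suppose now that, for some $\lam > 0$,
\begin{equation}
\label{eqn4.4}
\| c_g \|_\infty \le \lam, \qquad I_2(g) \le N \lam^2, \qquad \| g \|_\infty \le 2N\lam.
\end{equation}
Then $I_4(g) \ll n \lam^2 I_2(g)$, and H\"older's inequality gives
\begin{equation}
\label{eqn4.5}
I_p(g) \le I_2(g)^{(4-p)/2} I_4(g)^{(p-2)/2} \ll n \lam^{p-2} I_2(g).
\end{equation}

Let $\lam_j = 2^j H N^{-1/p}$ for $j \ge 0$. We split the Fourier expansion of $\nu$ as $\nu = g_0 + g_1 + \cdots$, where $g_0$ collects the frequencies with $|c_\nu| \le \lam_0$, and $g_j$ collects those with $\lam_{j-1} < |c_\nu| \le \lam_j$ when $j \ge 1$. Since $|c_\nu| \le H$, only $O(\log N)$ of these pieces are non-zero.

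At most $N$ frequencies satisfy $|c_\nu| > \lam_0$. Thus, for $j \ge 1$, the function $g_j$ satisfies \eqref{eqn4.4} with $\lam = \lam_j$, and \eqref{eqn4.5} gives
\[
I_p(g_j) \ll n \sum_\xi |c_{g_j}(\xi)|^p \le n H^p.
\]
As for $g_0$, we see from \eqref{eqn4.2} and $H \ge 1$ that $I_2(g_0) \le N \lam_0^2$, and that
\[
\| g_0 \|_\infty \le \| \nu \|_\infty + \sum_{|c_\nu(\xi)| > \lam_0} |c_\nu(\xi)|
\le N^{1-2/p} + \lam_0^{1-p} H^p \le 2N\lam_0.
\]
So \eqref{eqn4.4} holds here too, and $I_p(g_0) \ll n N \lam_0^p = n H^p$. Summing over the pieces with Minkowski's inequality, we obtain the second estimate in \eqref{eqn4.3}.
\end{proof}

\section{Deducing the main theorems}
\label{sec5}

\subsection{Proof of Theorem \ref{thm1.4}}

By Lemma \ref{lem4.1}(i), the majorant constant of a subset of $\{0, \ldots, N-1\}$ changes by a bounded factor when the set is viewed in $\bZ/N\bZ$. The theorem is now immediate from Proposition~\ref{prop3.1}(iii).

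\subsection{Proof of Theorem \ref{thm1.6}}

We may assume that $2k < p < 2k+2$ for some $k \in \bN$. Then $(p-2k)(2k+2-p) = d(2-d)$, and the upper bound follows in the same way from Proposition \ref{prop3.1}(i).

For the lower bound, put $D = 2k+1$ and $m = \min \{ p, D \}$. Let $N$ be large, and choose primes $M \in [N/2, N]$ and $q \asymp N^{1/m}$. Take $\Lambda$ and $f$ from Proposition \ref{prop2.3}, lift them to $\{0, \ldots, q-1\}^D$, and view them in $\bF_M^D$. By two applications of Lemma \ref{lem4.1}(i), in the latter group we have
\[
\| \hat f \|_p^p \gg q^{3p/2 - k}, \qquad \| \hat 1_\Lambda \|_p^p + |\Lambda|^p/M \ll q^{2p - m}.
\]
The quotient of these is $\gg q^{m - k - p/2} = q^{d/2}$. Lemma \ref{lem4.2} therefore supplies $\Gamma \subseteq \bF_M$ with $B_p(\Gamma)^p \gg q^{d/2}$. Using Lemma \ref{lem4.1}(i) once more, we conclude that
\[
B_p(N) \gg N^{d/(2pm)} \ge N^{d/(2p^2)}.
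\]

\subsection{Proof of Theorem \ref{thm1.5}}

Let $\Theta$ denote the supremum in the theorem. Fix $\Lambda \subset \bZ^D$ of size $s \ge 2$, and abbreviate
\[
B = B_p(\Lambda), \qquad K = K_p(\Lambda), \qquad A = \| \hat 1_\Lambda \|_p^p = s^{p-1}/K.
\]
We begin by showing that
\begin{equation}
\label{eqn5.1}
\liminf_{N \to \infty} \frac{\log B_p(N)}{\log N} \ge \Bigl( 1 - \frac2p \Bigr) \frac{\log B}{\log K}.
\end{equation}
We may suppose that $B > 1$. Choose $f$ with $|f| \le 1_\Lambda$ and $\| \hat f \|_p^p = B^p A$.

Fix an integer $r > 2p/(p-2)$. Let $n \to \infty$, put $N = n^r$, and let $j$ be the largest integer with $2K^j \le N^{1-2/p}$. Choose a prime $M$ such that
\[
(sK)^j \le M \le 2(sK)^j.
\]
Then $M \le s^j N^{1-2/p}$. Since $M \ge K^j \gg_K n^{r(1-2/p)}$, we also have $M \ge 2n^2$ once $n$ is large.

For large $n$, the set $\Lambda$ embeds in $\bF_M^D$. The $p$th moments of $\hat 1_\Lambda$ and $\hat f$ in this group are Riemann sums for the corresponding integrals over $\bT^D$, so they equal $A + o(1)$ and $B^p A + o(1)$ respectively. Consider $\Lambda^j \subset \bF_M^{Dj}$, which has size $s^j$, together with the $j$th tensor power of $f$. As $s^{pj}/M \le A^j$, the ratio $\rho$ of Lemma \ref{lem4.2} is at least $(B^p - o(1))^j$ for this pair. We apply that lemma and then Lemma \ref{lem4.3}, each with $s^j$ in place of $s$, to find that
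\[
B_p(N)^p \gg_r \frac{(B^p - o(1))^j}{n (\log N)^p}.
\]
Here $j \sim (1 - 2/p) \log N / \log K$. The function $B_p$ is non-decreasing, and the ratio of consecutive $r$th powers tends to one. Hence \eqref{eqn5.1} holds with $1/(pr)$ subtracted from its right-hand side. Letting $r \to \infty$ proves \eqref{eqn5.1} itself.

The limit inferior is thus at least $(1-2/p)\Theta$. In particular $\Theta$ is finite, by Theorem \ref{thm1.6}.

Conversely, let $\Lambda \subseteq \{1, \ldots, N\}$ have size $s \ge 2$. Parseval's identity gives $\| \hat 1_\Lambda \|_p^p \ge s^{p/2}$, and the interval $|\tet| \le 1/(10N)$ gives $\| \hat 1_\Lambda \|_p^p \gg s^p/N$. Therefore
\[
K_p(\Lambda) \ll \min \{ s^{p/2 - 1}, N/s \} \le N^{1-2/p},
\]
and so $B_p(\Lambda) \le K_p(\Lambda)^\Theta \ll N^{(1-2/p)\Theta}$. This bounds the limit superior, and completes the proof.

\subsection{Proof of Theorem \ref{thm1.3}}

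Let $D$ be as in Proposition \ref{prop2.1}, and note that it depends only on $p$. There exists $\ell_0$ such that the proposition provides a set $\Lambda_\ell \subset \bF_\ell^D$ for each prime $\ell \ge \ell_0$. Let $Y$ be large, and let $P$ be the product of the primes in $[\ell_0, Y]$. By the Chinese remainder theorem, we may regard
\[
\Lambda' = \prod_{\ell \mid P} \Lambda_\ell
\]
as a subset of $(\bZ/P\bZ)^D$. Let $\Lambda \subseteq \{0, \ldots, P-1\}^D$ be its set of representatives, viewed in $\bZ^D$. By Lemma \ref{lem4.1}(i) and \eqref{eqn1.3},
\[
\frac{B_p(\Lambda)^{2p}}{K_p(\Lambda)} \gg \frac{B_p(\Lambda')^{2p}}{K_p(\Lambda')}
\ge \prod_{\ell_0 \le \ell \le Y} \Bigl( 1 + \frac{c_p}{2\ell} \Bigr),
\]
and the implied constant is independent of $Y$. The product tends to infinity with $Y$, so we can fix $Y$ such that \eqref{eqn1.2} holds. Then $|\Lambda| \ge 2$ and
\[
\frac{\log B_p(\Lambda)}{\log K_p(\Lambda)} > \frac1{2p}.
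\]
Theorem \ref{thm1.5} now gives
\[
\lim_{N \to \infty} \frac{\log B_p(N)}{\log N} > \frac{p-2}{2p^2},
\]
from which Theorem \ref{thm1.3} follows.

\end{document}
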